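\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newcounter{other}
\numberwithin{other}{section}
\newtheorem{cor}[other]{Corollary}
\newtheorem{proposition}[other]{Proposition}
\newtheorem{lemma}[other]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[other]{Remark}
\newtheorem{definition}[other]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\sN}{\mathsf N}

\title{Dominating Sets in Bergman Spaces beyond Strong Pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green and Wagner showed that on a strongly pseudoconvex domain, a set dominates the Bergman spaces exactly when it is relatively dense, and exactly when its Berezin transform is bounded below. We prove both equivalences on every bounded domain with bounded intrinsic geometry, for a large class of weights. This covers all bounded convex domains, with no boundary regularity, and all pseudoconvex domains of finite type in $\C^2$. We then show that the theorem is false for finite type domains in every higher dimension. On an explicit pseudoconvex domain with real-analytic boundary in $\C^n$, $n\ge3$, no two of the three conditions are equivalent.
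\end{abstract}

\section{Introduction}

A measurable subset $E$ of a domain $\Omega\subset\C^n$ is \emph{dominating} for a space of holomorphic functions if the norm of each function in the space is controlled by the norm of its restriction to $E$. For Bergman spaces, one expects this to happen precisely when $E$ occupies a fixed share of every invariant ball of some fixed radius.

Luecking proved this on the disc and on homogeneous domains \cite{Lu1,Lu2}; see \cite{CP} for homogeneous Siegel domains. On the disc, the constant is polynomial in the density \cite{HKKO}, and it is enough to test the inequality on reproducing kernels \cite{ZZ}. Green and Wagner \cite{GW} extended all of this to smoothly bounded strongly pseudoconvex domains. Their proof that density is necessary uses the asymptotic expansion of the Bergman kernel and sharp estimates of the Kobayashi distance. Neither tool is available on a general weakly pseudoconvex domain.

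The natural question is whether their theorem holds on every smoothly bounded pseudoconvex domain of finite type. We show that the answer is yes in $\C^2$ and no in $\C^n$ for every $n\ge 3$. The positive result needs no boundary regularity at all.

Throughout, $dA$ is Lebesgue measure, $\B$ is the unit ball, and $\delta$ is the Euclidean distance to $\partial\Omega$. The letters $c,C$ denote positive constants which may depend on the domain and the weights. We write $a\asymp b$ when $ca\le b\le Ca$.

\subsection{Main Result}

We work in the following class, introduced by Zimmer \cite{Z1}.

\begin{definition}\label{def:big}
A domain has \emph{bounded intrinsic geometry} if it carries a complete K\"ahler metric $g$ with bounded sectional curvature and positive injectivity radius, and a $C^2$ function $\lambda$ such that $i\partial\dbar\lambda\asymp g$ and $|\partial\lambda|_g$ is bounded.
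\end{definition}

Examples include strongly pseudoconvex domains, pseudoconvex domains of finite type in $\C^2$, bounded convex and $\C$-convex domains, bounded homogeneous domains, and the Bers embeddings of Teichm\"uller spaces. Such a domain is pseudoconvex. One may always take $g$ to be the Bergman metric, and this metric is bi-Lipschitz to the Kobayashi metric \cite[Theorems 1.2 and 1.8]{Z1}. We make this choice, and write $d$, $B(z,r)$ and $\mu$ for the distance, balls and volume of $g$.

We call $E$ \emph{relatively dense} if there are $r\ge1$ and $0<\gamma\le1$ such that
\begin{equation}\label{eq:dense}
\mu(E\cap B(z,r))\ge\gamma\qquad\text{for all }z\in\Omega .
\end{equation}
Kobayashi balls give the same notion. On strongly pseudoconvex domains, finite type domains in $\C^2$, and bounded convex or $\C$-convex domains, $\mu$ is comparable to normalized Lebesgue measure on balls of any fixed radius \cite[Section 1]{Z2}. On these domains, \eqref{eq:dense} is therefore the density condition of \cite{GW}.

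For a continuous weight $w>0$, let $A^p_w$ be the space of holomorphic functions in $L^p_w=L^p(\Omega,w\,dA)$.

\begin{definition}
A weight $w$ is \emph{regular} if there are $r_0,C>0$ such that, on each ball $B(z,r_0)$, the function $\log w$ is within $C$ of a pluriharmonic function. It is \emph{admissible} if it is regular and integrable, and
\[ w\asymp e^{-\varphi_0}|\sigma|^{-\beta}, \]
where $\varphi_0$ is plurisubharmonic, $\sigma<0$ is continuous and plurisubharmonic, and $0\le\beta<1$.
\end{definition}

The weight $1$ is always admissible. On convex domains, strongly pseudoconvex domains and finite type domains in $\C^2$, every weight $w\asymp\delta^\alpha$ with $\alpha>-1$ is admissible. Indeed, $\delta$ is then comparable to a constant on balls of fixed radius (see \cite{Cat} for the last class). For $\alpha\ge0$ take $\varphi_0=-\alpha\log\delta$. For $\alpha<0$ use a plurisubharmonic $\sigma\asymp-\delta^{\eta}$ with $|\alpha|<\eta\le1$. This is $-\delta$ in the convex case, and it exists in the other two cases by property (P) \cite{Sib}.

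Let $K_w$ be the reproducing kernel of $A^2_w$ and $P_w$ the orthogonal projection onto $A^2_w$. Let $I_w$ consist of $2$ and the interior of the set of $q\in(1,\infty)$ for which $P_w$ is bounded on $L^q_w$. For $p\in I_w$ put
\[ k^{p,w}_z=\frac{K_w(\cdot,z)}{\|K_w(\cdot,z)\|_{L^p_w}},\qquad \tilde T^{p,w}_E(z)=\|k_z^{p,w}\|_{L^p_w(E)} . \]
The square of $\tilde T^{2,w}_E$ is the Berezin transform of $1_E$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\C^n$ be a bounded domain with bounded intrinsic geometry and let $w$ be admissible. For measurable $E\subset\Omega$, the following are equivalent.
\begin{itemize}
\item[(i)] $E$ is dominating for $A^p_{w'}$, for every $0<p\le\infty$ and every regular weight $w'$.
\item[(ii)] $E$ is relatively dense.
\item[(iii)] $\inf_{z\in\Omega}\tilde T_E^{p,w}(z)>0$ for some $p\in I_w$.
\item[(iv)] $E$ is dominating for $A^p_w$ for some $p\in(0,2]\cup I_w$.
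\end{itemize}
If \eqref{eq:dense} holds, then for all $0<p<\infty$ and $f\in A^p_{w'}$,
\begin{equation}\label{eq:const}
\int_\Omega|f|^pw'\,dA\le \Big(\frac2\gamma\Big)^{e^{Cr}}\int_E|f|^pw'\,dA,
\end{equation}
where $C$ depends only on $\Omega$ and $w'$. If the infimum in (iii) is at least $\gamma$, then the constant in \eqref{eq:const} can be taken to be $\exp(C\gamma^{-C})$, where $C$ now also depends on $w$ and on the exponent in (iii).
\end{theorem}

Suppose that $\Omega$ is strongly pseudoconvex with smooth defining function $\rho$, and that $w=|\rho|^\alpha$ for an integer $\alpha\ge0$. Then $I_w=(1,\infty)$ by \cite{Lig}, so Theorem \ref{thm:main} contains the equivalences of \cite[Theorem 1]{GW}. It adds to them the exponents $p<1$ and the Berezin test for all real $\alpha>-1$. For finite type domains in $\C^2$ and $w=1$ we also have $I_w=(1,\infty)$ \cite{McN}. In general the range $p\le2$ in (iv) cannot be enlarged; see Remark \ref{rem:p}.

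Carleson measures, and the boundedness and compactness of Toeplitz operators, have been studied on these domains in \cite{Thuc,Z2,Toe}. Theorem \ref{thm:main} settles invertibility for bounded nonnegative symbols.

\begin{cor}\label{cor:toeplitz}
Let $\Omega$ and $w$ be as in Theorem \ref{thm:main}, and let $0\le a\in L^\infty(\Omega)$. The Toeplitz operator $f\mapsto P_w(af)$ is invertible on $A^2_w$ if and only if $\inf_z\int_\Omega a\,|k_z^{2,w}|^2w\,dA>0$.
\end{cor}

Indeed, if the infimum equals $2t>0$, then $\{a>t\}$ satisfies (iii). The converse is immediate.

It is stated in \cite{GW} that the constant in ``(iii) implies (i)'' is polynomial in $1/\gamma$. However, the radius produced by that argument depends on $\gamma$, and the polynomial bound fails already on the disc. Our exponential bound has the correct form, up to the power of $\gamma$.

\begin{proposition}\label{prop:sharp}
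There is $c>0$ such that for every small $\gamma>0$, some $E\subset\D$ and some nonzero $f\in A^2(\D)$ satisfy $\inf_\D\tilde T^{2,1}_E\ge\gamma$ and $\|f\|_{L^2(\D)}\ge ce^{c/\gamma}\|f\|_{L^2(E)}$.
\end{proposition}

\subsection{Domains of Finite Type}

For $n\ge3$ write $z=(z_1,z_2,z'')$, and set
\begin{equation}\label{eq:domain}
\rho(z)=|z_1^4-z_2^4|^2+|z_2|^{10}+|z''|^2-1,\qquad \Omega_n=\{z\in\C^n:\rho(z)<0\}.
\end{equation}
The function $\rho$ is plurisubharmonic, and its radial derivative is positive on $\partial\Omega_n$. So $\Omega_n$ is a bounded pseudoconvex domain with real-analytic boundary, and hence is of finite type \cite{DF}.

\begin{theorem}\label{thm:counter}
For every $n\ge3$ there are measurable sets $E_1,E_2\subset\Omega_n$ with the following properties.
\begin{itemize}
\item[(a)] $\inf_{z\in\Omega_n}\tilde T^{2,1}_{E_1}(z)>0$, but $E_1$ is not dominating for $A^2(\Omega_n)$.
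\item[(b)] $E_2$ is dominating for $A^p_{|\rho|^\alpha}$ for all $0<p\le\infty$ and $\alpha>-1$, but its complement contains Kobayashi balls of every radius.
\end{itemize}
\end{theorem}

Thus no two of the three conditions in \cite[Theorem 1]{GW} are equivalent on $\Omega_n$, and Corollary \ref{cor:toeplitz} fails there. On the disc, the Berezin test for invertibility is known to fail for positive measures \cite{CLZ}. In (a) the symbol is the indicator function of a set.

We do not obtain a replacement characterization for general finite type domains. We also do not know whether density in Kobayashi balls remains sufficient on them.

\subsection{Orientation}

Section \ref{sec:local} proves a Remez-type inequality in uniform holomorphic charts. In Section \ref{sec:suff} we iterate it along geodesics and apply the good/bad decomposition of Kovrijkine \cite{Kov}, which is also used in \cite{HKKO,GW}. Section \ref{sec:nec} deduces the rest of Theorem \ref{thm:main} from the exponential decay of extremal functions. That decay is proved in Section \ref{sec:kernel} by $\dbar$ methods, with no kernel asymptotics. Section \ref{sec:sharp} contains the examples showing sharpness.

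Theorem \ref{thm:counter} is proved in Section \ref{sec:finite}. The domain $\Omega_n$ is in the spirit of Herbort's example \cite{Her}, where a logarithm appears in the growth of the Bergman kernel. It is fibered by Riemann surfaces with four long necks, and a holomorphic function spreads along a neck according to a residue. A suitable function can live on only two of the necks, but a reproducing kernel cannot.

\section{Local Estimate in Uniform Charts}\label{sec:local}

In Sections \ref{sec:local} and \ref{sec:big}, $\Omega$ is bounded with bounded intrinsic geometry, and $w$ is a regular weight. We use the following result of Zimmer, stated in this form in \cite[Section 3]{Z2}; see \cite[Theorems 5.1 and 10.1]{Z1}. There are $A_0>1$ and holomorphic embeddings $\Phi_z:\B\to\Omega$, for $z\in\Omega$, such that
\[ \Phi_z(0)=z,\qquad A_0^{-2}g_{\rm Euc}\le\Phi_z^*g\le A_0^2\,g_{\rm Euc}. \]
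After dilating the charts and enlarging $A_0$, we may assume that $\Phi_z(\B)\subset B(z,\min\{1,r_0\})$. Put $a=1/(6A_0)$. A curve which starts at $z$ and leaves $\Phi_z(\frac12\B)$ has length at least $3a$, so
\[ B(z,3a)\subset\Phi_z(\tfrac12\B). \]
Also $\Phi_z^*\mu\asymp dA$. It follows that $\mu(B(z,a/2))\ge c$. By the Bishop comparison theorem, $\mu(B(z,r))\le e^{Cr}$ for $r\ge1$.

Define $V$ by $w\,dA=V\,d\mu$. Since $w$ is regular,
\begin{equation}\label{eq:V}
V\circ\Phi_z\asymp (w\circ\Phi_z)\,|\det\Phi_z'|^2\asymp|e^{F_z}|^2
\end{equation}
for some holomorphic function $F_z$ on $\B$. For $f$ holomorphic on $\Omega$ and $0<p<\infty$, put
\[ u=|f|^pV,\qquad\text{so that}\qquad |f|^pw\,dA=u\,d\mu . \]
By \eqref{eq:V}, there is a plurisubharmonic function $v$ on $\B$ with
\begin{equation}\label{eq:psh}
C_0^{-1}e^{v}\le u\circ\Phi_z\le C_0e^{v},
\end{equation}
where $C_0\ge1$ does not depend on $z$, $f$ or $p$. In particular,
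\begin{equation}\label{eq:mean}
u(z)\le C\int_{B(z,1)}u\,d\mu .
\end{equation}

The next lemma is a form of the Remez inequality for plurisubharmonic functions; compare \cite{Bru}.

\begin{lemma}\label{lem:remez}
Suppose that $u\le M$ on $B(x,1)$ and $u(x)\ge Me^{-N}>0$, where $N\ge1$. Let $S\subset B(x,3a)$ satisfy $\mu(S)\ge\theta$, where $0<\theta\le1$. Then $u\ge M(\theta/2)^{CN}$ on a subset of $S$ of measure at least $\theta/2$.
\end{lemma}

\begin{proof}
We use \cite[4.4.5]{Hor}: if $\psi<1$ is plurisubharmonic on $\B$ and $\psi(0)=0$, then $\int_{\frac12\B}e^{-\psi}\,dA\le C$. Take $v$ from \eqref{eq:psh} for the chart at $x$, and let $N'=N+2\log C_0+1$. Then $\psi=(v-v(0))/N'$ satisfies these hypotheses. By Chebyshev's inequality,
\[ \mu\big(\Phi_x(\{\zeta\in\tfrac12\B:\ v(\zeta)<v(0)-tN'\})\big)\le C_1e^{-t}, \]
where we may assume $C_1\ge1$. Choose $t=\log(2C_1/\theta)$. Outside a set of measure at most $\theta/2$, the points of $S$ then satisfy
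\[ u\ge C_0^{-2}Me^{-N}(\theta/2C_1)^{N'}\ge M(\theta/2)^{CN}.\qedhere \]
\end{proof}

\section{Domains with Bounded Intrinsic Geometry}\label{sec:big}

\subsection{Sufficiency}\label{sec:suff}

\begin{proposition}\label{prop:suff}
If $E$ satisfies \eqref{eq:dense}, then \eqref{eq:const} holds with $w'=w$. Moreover, $\|f\|_{L^\infty(\Omega)}=\|f\|_{L^\infty(E)}$ for all bounded holomorphic $f$.
\end{proposition}

\begin{proof}
Let $f\in A^p_w$ be nonzero, and put $M(z)=\sup_{B(z,r+3)}u$. By \eqref{eq:mean}, $M(z)\le C\int_{B(z,r+4)}u\,d\mu$. Fubini's theorem then gives
\[ \int_\Omega M\,d\mu\le e^{C_2r}\int_\Omega u\,d\mu \]
for some $C_2\ge1$. Call $z$ \emph{good} if $u(z)\ge\frac12e^{-C_2r}M(z)$. The points which are not good carry at most half of $\int_\Omega u\,d\mu$.

Fix a good point $z$. A maximal $a$-separated subset of $B(z,r)$ has at most $e^{Cr}$ elements. One of them, say $y$, therefore satisfies
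\[ \mu(E\cap B(y,a))\ge\gamma e^{-Cr}. \]
Choose points $z=y_0,y_1,\dots,y_m=y$ on a minimizing geodesic, with $d(y_i,y_{i+1})\le a$ and $m\le Cr$. We construct points $x_i\in B(y_i,a)$ such that
\[ u(x_i)\ge M(z)e^{-N_i},\qquad N_0=2C_2r,\quad N_{i+1}=CN_i. \]
Start with $x_0=z$. Given $x_i$, we have $B(x_i,1)\subset B(z,r+3)$ and $B(y_{i+1},a)\subset B(x_i,3a)$. Lemma \ref{lem:remez} with $S=B(y_{i+1},a)$ produces $x_{i+1}$.

Thus $N_m\le e^{Cr}$. Apply the lemma once more at $x_m$, with $S=E\cap B(y,a)$. After enlarging $C$, we obtain
\[ \int_{E\cap B(z,r+1)}u\,d\mu\ \ge\ M(z)\Big(\frac{\gamma e^{-Cr}}2\Big)^{CN_m+1}\ \ge\ u(z)\Big(\frac\gamma2\Big)^{e^{Cr}}. \]
Integrate over the good points and use Fubini's theorem again. This gives
\[ \frac12\int_\Omega u\,d\mu\le e^{Cr}\Big(\frac2\gamma\Big)^{e^{Cr}}\int_Eu\,d\mu, \]
which is \eqref{eq:const} with a larger $C$. The constant does not depend on $p$. For the last assertion, take $w=1$, take $p$-th roots, and let $p\to\infty$.
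\end{proof}

\subsection{Necessity}\label{sec:nec}

From now on $w$ is admissible. For $0<p\le2$ and $z\in\Omega$, let $m_z^p$ be a function which maximizes $|f(z)|$ on the unit sphere of $A^p_w$. One exists by \eqref{eq:mean}, Montel's theorem and Fatou's lemma. It does not vanish at $z$, because $A^p_w$ contains the constants. We may take $m^2_z=k^{2,w}_z$.

\begin{lemma}\label{lem:tail}
Let $f_z=m_z^p$ with $0<p\le2$, or let $f_z=k_z^{p,w}$ with $p\in I_w$. There are $c,C>0$, depending only on $\Omega$, $w$ and $p$, such that for all $z\in\Omega$ and $R>0$,
\[ \int_{\Omega\setminus B(z,R)}|f_z|^pw\,dA\le Ce^{-cR}. \]
\end{lemma}

We prove the lemma in Section \ref{sec:kernel}. First we use it to finish the proof of the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:suff} shows that (ii) implies (i). Clearly (i) implies (iii) and (iv).

Assume (iii) or (iv). Then one of the families $f_z$ in Lemma \ref{lem:tail} satisfies $\|f_z\|_{L^p_w(E)}\ge\gamma$ for all $z$, with some $0<\gamma\le1$. Take $R=C\log(2/\gamma)$, with $C$ so large that $R\ge1$ and the tail in Lemma \ref{lem:tail} is at most $\gamma^p/2$. By \eqref{eq:mean}, $|f_z|^pV\le C$ on $\Omega$. Hence
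\[ \frac{\gamma^p}2\le\int_{E\cap B(z,R)}|f_z|^pV\,d\mu\le C\mu(E\cap B(z,R)). \]
This proves (ii). Inserting the radius $R$ and the density $c\gamma^p$ into \eqref{eq:const} gives the constant $\exp(C\gamma^{-C})$.
\end{proof}

\subsection{Bergman Kernel and Extremal Functions}\label{sec:kernel}

We need Berndtsson's extension of the Donnelly--Fefferman estimate \cite{Ber}; see also \cite{BC,Blo}. Let $\psi$ be continuous, with $-e^{-\psi}$ plurisubharmonic and $i\partial\dbar\psi\ge cg$. Let $\varphi$ be plurisubharmonic and let $0\le\beta'<1$. Then every $\dbar$-closed $(0,1)$-form $v$ with $L^2_{\rm loc}$ coefficients has a solution of $\dbar b=v$ with
\begin{equation}\label{eq:bern}
\int_\Omega|b|^2e^{\beta'\psi-\varphi}\,dA\le C(c,\beta')\int_\Omega|v|_g^2\,e^{\beta'\psi-\varphi}\,dA ,
\end{equation}
whenever the right side is finite.

Multiplying $\lambda$ by a small constant, we may assume that $i\partial\lambda\wedge\dbar\lambda\le\frac12\, i\partial\dbar\lambda$. Then
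\begin{equation}\label{eq:lambda}
i\partial\dbar(-e^{-\lambda})\ge c\,e^{-\lambda}g .
\end{equation}
We write $\|\cdot\|_W$ for the norm in $L^2(W\,dA)$, measuring forms with $g$. The following lemma uses the twisting argument of Berndtsson and Charpentier \cite{BC}. See \cite{Del} for related estimates and their use in proving kernel decay.

\begin{lemma}\label{lem:dbar}
There are $\ep_0,C>0$ with the following property. Let $W=we^{-\varphi}$, where $\varphi\not\equiv-\infty$ is any plurisubharmonic function. Let $\eta$ be bounded and $\ep_0$-Lipschitz with respect to $d$. If $v$ is $\dbar$-closed and $\|v\|_W<\infty$, then $\dbar b=v$ has a solution with
\[ \|e^{-\eta}b\|_W\le C\|e^{-\eta}v\|_W. \]
\end{lemma}

\begin{proof}
First let $\eta=0$. Fix $\theta\in(\beta,1)$ and put $\psi=-\theta\log|\sigma|+(1-\theta)\lambda$. Then $i\partial\dbar\psi\ge cg$. The function $-e^{-\psi}=-|\sigma|^\theta(e^{-\lambda})^{1-\theta}$ is plurisubharmonic, because it is a convex increasing function of the pair $(\sigma,-e^{-\lambda})$. Moreover,
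\[ W\asymp\exp\Big(\frac\beta\theta\psi-\varphi_0-\varphi-\frac{\beta(1-\theta)}\theta\lambda\Big). \]
So \eqref{eq:bern} gives the claim, with a constant $C_3$ independent of $\varphi$.

For general $\eta$, let $b$ be the solution of least norm in $L^2(We^{-\eta})$. Then $e^{-\eta}b$ is orthogonal in $L^2(W)$ to the holomorphic functions. It is therefore the least solution in $L^2(W)$ of the equation with right side $e^{-\eta}(v-b\,\dbar\eta)$. By the first case,
\[ \|e^{-\eta}b\|_W\le C_3\|e^{-\eta}v\|_W+C\ep_0\|e^{-\eta}b\|_W . \]
The last term is finite, and it can be absorbed if $\ep_0$ is small.
\end{proof}

To make solutions vanish at $z$, we use a weight with a pole, as in the Green function estimates of \cite{Z1}. Let $0\le\kappa\le1$ be smooth, supported in $\frac12\B$, and equal to $1$ on $\frac14\B$. Since $\lambda$ is Lipschitz, there is $C_4$ such that $C_4^{-1}<e^{\lambda(z)-\lambda}<C_4$ on $B(z,1)$. Put
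\[ \varphi_z=2n\,(\kappa\log|\cdot|)\circ\Phi_z^{-1}+C_5\max\{-e^{\lambda(z)-\lambda},-C_4\}, \]
where the first term is extended by zero. By \eqref{eq:lambda}, $\varphi_z$ is plurisubharmonic if $C_5$ is large, independently of $z$. Furthermore,
\begin{equation}\label{eq:pole}
\varphi_z\le0,\qquad \varphi_z\ge-C\ \text{ off }\Phi_z(\tfrac14\B),\qquad e^{-\varphi_z}\text{ is not integrable near }z .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
\emph{Extremal functions.} Let $f=m_z^p$ and $W_0=w|f|^{p-2}$, so that $\|f\|_{W_0}=1$. We first note that $f$ is also extremal for the weight $W_0$; for $1\le p\le2$, this relation appears in \cite{CX}. If $f_1$ is holomorphic and $f_1(z)=f(z)$, then extremality and H\"older's inequality give
\[ 1\le\int_\Omega|f_1|^pw\,dA\le\|f_1\|_{W_0}^p . \]
Hence $f$ is orthogonal in $L^2(W_0)$ to every holomorphic function in that space which vanishes at $z$.

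Let $0<\ep\le\min\{\ep_0,1\}$ and $N>0$. Set
\[ \eta=\ep\min\{d(z,\cdot),N\},\qquad \chi=\min\{1,(d(z,\cdot)-1)_+\},\qquad J=\|e^\eta f\|_{W_0}<\infty. \]
Since $p\le2$, Lemma \ref{lem:dbar} applies to $W=W_0e^{-\varphi_z}$. The form
\[ v=\dbar(\chi e^{2\eta}f)=e^{2\eta}f\,(\dbar\chi+2\chi\,\dbar\eta) \]
vanishes on $B(z,1)$, and $W\asymp W_0$ outside this ball. Also, $\eta\le2$ wherever $\chi\ne1$. So there is a solution of $\dbar b=v$ with
\[ \|e^{-\eta}b\|_{W_0}\le\|e^{-\eta}b\|_W\le C+C\ep J . \]
The function $\chi e^{2\eta}f-b$ is holomorphic and lies in $L^2(W_0)$. Near $z$ it equals $-b\in L^2(W)$, so it vanishes at $z$ by \eqref{eq:pole}. It is therefore orthogonal to $f$, and
\[ J^2-e^4\le\int_\Omega\chi e^{2\eta}|f|^2W_0\,dA=\int_\Omega b\bar f\,W_0\,dA\le(C+C\ep J)J . \]
Fix $\ep$ so small that $C\ep\le\frac12$. Then $J\le C$, uniformly in $N$. Letting $N\to\infty$ gives
\[ \int_\Omega|f|^pe^{2\ep d(z,\cdot)}w\,dA\le C . \]
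This proves the lemma for $m^p_z$, and in particular for $k_z^{2,w}$.

\emph{Normalized kernels.} Write $K_z=K_w(\cdot,z)$. We first show that
\begin{equation}\label{eq:diag}
K_w(z,z)\asymp V(z)^{-1}.
\end{equation}
The upper bound follows from \eqref{eq:mean}. For the lower bound, let $b_0=(\kappa e^{-F_z})\circ\Phi_z^{-1}$. By \eqref{eq:V} and \eqref{eq:pole}, the norms $\|b_0\|_w$ and $\|\dbar b_0\|_{we^{-\varphi_z}}$ are at most $C$. Solve $\dbar b=\dbar b_0$ with the weight $we^{-\varphi_z}$. Then $b_0-b$ is holomorphic and has norm at most $C$ in $A^2_w$. Its value at $z$ is $e^{-F_z(0)}$, which proves \eqref{eq:diag}.

Now let $p\in I_w\setminus\{2\}$. Choose $q$ such that $P_w$ is bounded on $L^q_w$ and $\frac1p=\frac\theta2+\frac{1-\theta}q$ with $0<\theta<1$. By self-adjointness, $P_w$ is also bounded on $L^{q'}_w$, where $q'$ is the conjugate exponent. So \eqref{eq:mean} gives
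\[ \|K_z\|_{L^q_w}=\sup\{|P_wb(z)|:\ b\in L^2_w,\ \|b\|_{L^{q'}_w}\le1\}\le CV(z)^{-1/q'} . \]
By the first part and \eqref{eq:diag}, the $L^2_w$ norm of $K_z$ outside $B(z,R)$ is at most $Ce^{-\ep R}V(z)^{-1/2}$. H\"older's inequality then yields
\[ \|K_z\|_{L^p_w(\Omega\setminus B(z,R))}\le Ce^{-\theta\ep R}\,V(z)^{-1/p'} . \]
Finally, \eqref{eq:mean} and \eqref{eq:diag} give $\|K_z\|_{L^p_w}\ge cV(z)^{1/p}K_w(z,z)\ge cV(z)^{-1/p'}$. Dividing completes the proof.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Fix an integer $N\ge e^8$, and let $H(\zeta)=(1-|\zeta|^2)/|1-\zeta|^2$. Define
\[ f(z)=\exp\Big(-\sum_{j\ge0}\frac{2z^{N^j}}{1-z^{N^j}}\Big),\qquad E=\bigcup_{j\ge0}\{z\in\D:H(z^{N^j})>M\},\qquad M\ge1. \]
Then $\log|f(z)|=\sum_j(1-H(z^{N^j}))$. We have $1-H(\zeta)\le2|\zeta|$, and
\[ \sum_j2|z|^{N^j}\le C+\frac14\log\frac1{1-|z|} . \]
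Hence $|f(z)|\le C(1-|z|)^{-1/4}$ on $\D$, and $|f(z)|\le Ce^{-M}(1-|z|)^{-1/4}$ on $E$. So $f$ is a fixed nonzero element of $A^2(\D)$, and $\|f\|_{L^2(E)}\le Ce^{-M}$.

Given $z\in\D$, choose $j$ with $N^{-j-1}<1-|z|\le N^{-j}$. Choose an $N^j$-th root of unity $\xi$ with $|z-\xi|\le CN^{-j}$. Let $t=N^{-j}/(20M)$, and let $D$ be the disc with center $(1-2t)\xi$ and radius $t$. For $\zeta\in D$,
\[ |1-\zeta^{N^j}|\le\frac3{20M},\qquad 1-|\zeta^{N^j}|^2\ge\frac1{40M}, \]
so $D\subset E$. On $D$ we have
\[ |k^{2,1}_z(\zeta)|=\frac{1-|z|^2}{\sqrt\pi\,|1-\bar z\zeta|^2}\ge cN^j. \]
Therefore $\tilde T^{2,1}_E(z)\ge c/M$. Take $M=c/\gamma$.
\end{proof}

\begin{remark}\label{rem:p}
For each $p>2$, domination for $A^p$ can hold without relative density. Let $\mathcal C\subset\frac14\D$ be a self-similar Cantor set of dimension less than $2-p'$, and let $\Omega=\D\setminus\mathcal C$. The complement of $\Omega$ is uniformly perfect. So the hyperbolic metric has positive injectivity radius \cite{Pom}, and its Laplacian $\Delta$ has a spectral gap by Hardy's inequality \cite{Anc}. Hence $\Delta h=-\ep h$ has a positive solution for some $\ep>0$. By Harnack's inequality, $\lambda=-\log h$ has bounded gradient, and $\Delta\lambda=\ep+|\nabla\lambda|^2$. Thus $\Omega$ has bounded intrinsic geometry. On the other hand, $\mathcal C$ is removable for $A^p$ \cite{Car}. So $\{\frac12<|z|<1\}$ dominates $A^p(\Omega)$, although it misses arbitrarily large balls near $\mathcal C$.
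\end{remark}

\section{A Domain of Finite Type}\label{sec:finite}

In this section $\Omega=\Omega_n$ is the domain \eqref{eq:domain}.

\subsection{The Fibers}

Let $s=z_1^4-z_2^4$ and $\Pi(z)=(s,z'')$. This is a holomorphic map from $\Omega$ to the unit ball of $\C^{n-1}$. Away from the null set $\{s=0\}$, write $(z_1,z_2)=s^{1/4}\zeta$, where $\zeta$ lies on the curve
\[ X=\{\zeta\in\C^2:\zeta_1^4-\zeta_2^4=1\}. \]
Put
\[ x=1-|s|^2-|z''|^2,\qquad y=|s|^2,\qquad L=\tfrac1{10}\log x-\tfrac18\log y,\qquad\tau=\log|\zeta_2| . \]
The fiber of $\Pi$ over $(s,z'')$ is then $X_L=X\cap\{\tau<L\}$. Changing variables from $z_1$ to $s$ gives
\begin{equation}\label{eq:fiber}
dA(z)=\tfrac1{16}\,y^{-1/2}\,d\omega(\zeta)\,dA(s)\,dA(z''),\qquad d\omega=|\zeta_1|^{-6}\,dA(\zeta_2).
\end{equation}
Since $|1+\zeta_2^4|^{-3/2}$ is locally integrable, each $X_L$ has finite $\omega$-measure.

The part of $X$ where $\tau>0$ consists of four \emph{sheets}
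\[ \zeta_1=i^j\zeta_2(1+\zeta_2^{-4})^{1/4},\qquad j=0,1,2,3, \]
each parametrized by $\zeta_2=e^{\tau+i\theta}$. Both $\tau$ and the index $j$ are independent of the choice of $s^{1/4}$. Define $E_i=\Omega\setminus F_i$, where
\[ F_1=\{z:\ 1<\tau<L-1,\ j\in\{0,2\}\},\qquad F_2=\{z:\ \tfrac L2+1<\tau<L-1\}. \]

\subsection{Failure of the Kernel Test}

For $m\ge0$ and a multi-index $\nu$, consider the \emph{block} of polynomials $h(z_1,z_2)(z'')^\nu$ with $h$ homogeneous of degree $m$. Since $\Omega$ is balanced, the blocks span a dense subspace of $A^2(\Omega)$. Both $\Omega$ and $E_1$ are invariant under $(z_1,z_2)\mapsto e^{it}(z_1,z_2)$ and under rotations of each coordinate of $z''$. So distinct blocks are orthogonal both in $L^2(\Omega)$ and in $L^2(E_1)$.

Fix a block. By \eqref{eq:fiber}, up to a common factor, the squared norms of $h\,(z'')^\nu$ on $\Omega$ and on $E_1$ are
\[ \sN(h)=\mathbb E\int_{X_L}|h|^2\,d\omega,\qquad \sN_1(h)=\mathbb E\int_{X_L\setminus F_1}|h|^2\,d\omega . \]
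Here $\mathbb E$ is the expectation for the probability density proportional to
\begin{equation}\label{eq:dirichlet}
y^{b-1}(1-x-y)^k,\qquad b=\frac{m+2}4,\quad k=|\nu|+n-3,
\end{equation}
on the triangle $\{x,y>0,\ x+y<1\}$. Put
\[ \Lambda=2\pi\,\mathbb E(L-2)_+,\qquad\varpi=\mathbb P(L>2). \]
All constants below are independent of the block.

On sheet $j$ we have $|h|^2d\omega=|G_j|^2\,d\tau\,d\theta$, where $G_j=h\,\zeta_2/\zeta_1^3$. Let $r_j=r_j(h)$ be the constant term in the Laurent series of $G_j$ in $\zeta_2$. Since $G_j$ is $\zeta_2^{m-2}$ times a power series in $\zeta_2^{-4}$, all the $r_j$ vanish unless $m\equiv2\pmod4$. On $X$ we can write $h=\sum_{l=0}^3\zeta_1^lh_l(\zeta_2)$ with polynomials $h_l$. Then $\sum_jG_j=4\zeta_2h_3(\zeta_2)$, so
\begin{equation}\label{eq:residue}
r_0+r_1+r_2+r_3=0 .
\end{equation}

\begin{lemma}\label{lem:necks}
Every $h$ in the block satisfies
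\begin{align}
\sN(h)&\le2\sN_1(h)+\Lambda(|r_0|^2+|r_2|^2),\label{eq:a}\\
\Lambda|r_0+r_2|^2&\le2\sN_1(h),\label{eq:b}\\
\varpi(|r_0|^2+|r_2|^2)&\le\sN_1(h).\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
Fibers with $L\le2$ do not meet $F_1$. For $L>2$ and any integer $l\ne0$,
\[ \int_1^{L-1}e^{2l\tau}\,d\tau\le\int_0^1e^{2l\tau}\,d\tau+\int_{L-1}^Le^{2l\tau}\,d\tau . \]
Parseval's identity in $\theta$ on sheets $0$ and $2$ now gives \eqref{eq:a}. It also gives $\int|G_j|^2\,d\theta\ge2\pi|r_j|^2$ on every circle. Integrating this over $1<\tau<L-1$ on sheets $1$ and $3$ yields $\Lambda(|r_1|^2+|r_3|^2)\le\sN_1(h)$. Together with \eqref{eq:residue}, this proves \eqref{eq:b}. Integrating over $0<\tau<1$ on sheets $0$ and $2$ gives \eqref{eq:c}.
\end{proof}

\begin{lemma}\label{lem:logconcave}
If $b\ge1$ and $\varpi\le\frac12$, then $\Lambda\le8\pi\varpi$.
\end{lemma}

\begin{proof}
By \eqref{eq:dirichlet}, the pair $(\log x,\log y)$ has a log-concave density. By Pr\'ekopa's theorem \cite{Pre}, the function $S(t)=\mathbb P(L>t)$ is log-concave.

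The variables $x$ and $y$ have beta distributions with first parameters $1$ and $b$. The logarithm of a beta variable with first parameter $b\ge1$ has variance at most $\sum_{l\ge0}(b+l)^{-2}\le\pi^2/6$. So the standard deviation of $L$ is less than $\frac12$.

Let $t_0$ be the median of $L$. Then $t_0\le2$ by hypothesis, and $|t_0-\mathbb EL|\le\frac12$. Chebyshev's inequality gives $S(t_0+2)\le\frac14=\frac12S(t_0)$. By log-concavity, $S(t+2)\le\frac12S(t)$ for all $t\ge t_0$. Hence
\[ \mathbb E(L-2)_+=\int_2^\infty S(t)\,dt\le4S(2)=4\varpi.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(a)]
For $m=4l+2$, let $h_0=(z_1^2+z_2^2)s^l$. On $X$ this equals $\zeta_1^2+\zeta_2^2$, and
\[ (r_0,r_1,r_2,r_3)(h_0)=(2,0,-2,0). \]
For $\tau\ge1$, the corresponding functions $G_0,G_2$ are bounded, while $G_1,G_3=O(e^{-4\tau})$. Therefore
\begin{equation}\label{eq:h0}
\sN_1(h_0)\le C,\qquad\sN(h_0)\ge8\Lambda .
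\end{equation}

\emph{The set $E_1$ is not dominating.} Take $m=2$. Then $x$ and $y$ have the same distribution, with mean $1/(k+3)$. By Jensen's inequality,
\[ \mathbb EL=\tfrac1{40}\,\mathbb E\log(1/y)\ge\tfrac1{40}\log(k+3). \]
So $\Lambda\to\infty$ as $k\to\infty$. By \eqref{eq:h0}, the functions $(z_1^2+z_2^2)z_3^N$ violate any domination inequality as $N\to\infty$.

\emph{The Berezin transform is bounded below.} Fix $z\in\Omega$ and let $\xi=(z_1,z_2)$. The component of the Bergman kernel $K_1(\cdot,z)$ in a given block is a multiple of $h\,(z'')^\nu$. Here $h$ represents evaluation at $\xi$ on the forms of degree $m$, for the inner product defined by $\sN$. By the orthogonality of the blocks, it suffices to prove that
\begin{equation}\label{eq:goal}
\sN(h)\le C\sN_1(h).
\end{equation}

If $m\not\equiv2\pmod4$, this is \eqref{eq:a}. If $m=4l+2$ and $\varpi\le\frac12$, it follows from \eqref{eq:a}, \eqref{eq:c} and Lemma \ref{lem:logconcave}.

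It remains to treat $m=4l+2$ and $\varpi>\frac12$. Put $h'=h-\frac12r_0(h)h_0$. By \eqref{eq:c} and \eqref{eq:h0}, $\sN_1(h')\le C\sN_1(h)$. Since $r_0(h')=0$, applying \eqref{eq:a} and \eqref{eq:b} to $h'$ gives $\sN(h')\le4\sN_1(h')$. On the other hand, $\sN(h')$ is at least the squared distance from $h$ to the line $\C h_0$. Thus
\begin{equation}\label{eq:distance}
\sN(h)-\frac{|h_0(\xi)|^2}{\sN(h_0)}\le C\sN_1(h).
\end{equation}
We finish by showing that $|h_0(\xi)|^2/\sN(h_0)\le(1-c)\sN(h)$.

The map $\zeta_1\mapsto i\zeta_1$ preserves $X_L$ and $\omega$. Hence $z_1^2s^l$, $z_1z_2s^l$ and $z_2^2s^l$ are mutually orthogonal. Let $a_i=\sN(z_i^2s^l)$ for $i=1,2$. Then $\sN(h_0)=a_1+a_2$, and $\sN(z_1z_2s^l)\le\sqrt{a_1a_2}$ by the Cauchy--Schwarz inequality.

The integral $\int_{X_L}|\zeta_i|^4\,d\omega$ is always at most $C(1+(L-2)_+)$. For $L>2$ it is at least $c(L-1)$. Since $\varpi>\frac12$, it follows that $a_1\asymp1+\Lambda\asymp a_2$. Set
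\[ c_i=\sqrt{\frac{a_i}{a_1+a_2}}\ge c,\qquad t_i=\frac{|\xi_i|^2\,|s(\xi)|^l}{\sqrt{a_i}} . \]
Bessel's inequality for the three orthogonal functions, and the triangle inequality, give
\[ \sN(h)\ge Q:=t_1^2+t_1t_2+t_2^2,\qquad\frac{|h_0(\xi)|^2}{\sN(h_0)}\le(c_1t_1+c_2t_2)^2 . \]
Because $c_1^2+c_2^2=1$,
\[ Q-(c_1t_1+c_2t_2)^2=c_2^2t_1^2+c_1^2t_2^2+(1-2c_1c_2)t_1t_2\ge cQ . \]
So $|h_0(\xi)|^2/\sN(h_0)\le(1-c)Q\le(1-c)\sN(h)$. Now \eqref{eq:distance} gives \eqref{eq:goal}.
\end{proof}

\subsection{Failure of the Density Condition}

\begin{proof}[Proof of Theorem \ref{thm:counter}(b)]
\emph{The set $E_2$ is dominating.} Let $0<p<\infty$ and $\alpha>-1$. Constants may now depend on $p$ and $\alpha$. Only fibers with $L>4$ meet $F_2$. Fix such a fiber and one of its sheets. Since $|\rho|=x(1-e^{10(\tau-L)})$, we have
\[ |\rho|^\alpha\,d\omega\asymp x^\alpha e^{-4\tau}\,d\tau\,d\theta\qquad\text{for }\tfrac12<\tau<L-\tfrac12 . \]
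Expand a holomorphic function $f$ on this sheet as $\sum_lf_l\zeta_2^l$, and put $U=|f|e^{-4\tau/p}$. Let $J$ be the integral of $U^p\,d\tau\,d\theta$ over
\[ \tau\in(\tfrac12,\tfrac L2+1]\cup[L-1,L-\tfrac12), \]
which is a part of $E_2$. It suffices to show that the integral of $U^p$ over $\frac L2+1<\tau<L-1$ is at most $CJ$. We can then sum over the sheets and integrate over the fibers using \eqref{eq:fiber}.

The function $|f|^p$ is subharmonic in $\tau+i\theta$. Hence $U\le CJ^{1/p}$ on the circles $\tau=1$ and $\tau=L-\frac34$. By Cauchy's estimates, $|f_l|e^{(l-4/p)\tau}\le CJ^{1/p}$ for these two values of $\tau$. Let $f_*=f_{4/p}$ if $4/p$ is an integer, and $f_*=0$ otherwise. Use the first circle for $l<4/p$ and the second for $l>4/p$. For some $\ep=\ep(p)>0$, we obtain
\[ \big|U-|f_*|\big|\le CJ^{1/p}\big(e^{-\ep\tau}+e^{-\ep(L-\tau)}\big),\qquad2\le\tau\le L-1 . \]
The interval $2<\tau<\frac L2+1$ has length greater than $L/4$, and integration over it gives $L|f_*|^p\le CJ$. Integration over $\frac L2+1<\tau<L-1$ then gives the required bound.

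For $p=\infty$, apply the case $p=1$, $\alpha=0$ to $f^N$, take $N$-th roots, and let $N\to\infty$.

\emph{The set $F_2$ contains large Kobayashi balls.} Fix $r>0$. Constants may now depend on $r$. In the unit ball of $\C^{n-1}$, choose a point $(s_0,0)$ at Kobayashi distance $r+2$ from the origin. The Kobayashi ball $D_0$ of radius $r+1$ about this point is relatively compact in the complement of $\{s=0\}$. For $0<t<1$, move $D_0$ by the automorphism
\[ (s,z_3,z_4,\dots,z_n)\longmapsto\frac{\big(\sqrt{1-t^2}\,s,\ z_3+t,\ \sqrt{1-t^2}\,z_4,\dots,\sqrt{1-t^2}\,z_n\big)}{1+tz_3}. \]
Call the image $D_t$ and its center $e_t$. On $D_t$ we have $x\asymp y\asymp1-t^2$. Therefore
\[ L=L_t+O(1)\ \text{ over }D_t,\qquad\text{where }L_t=\tfrac1{40}\log\tfrac1{1-t^2}\to\infty\ \text{ as }t\to1. \]

The function
\[ \Theta=\log|z_1-z_2|-\tfrac14\log|s|=\log|\zeta_1-\zeta_2| \]
is pluriharmonic on $\Pi^{-1}(D_t)$. On the part $\tau>1$ of sheet $0$ we have $\Theta=-3\tau+O(1)$. On the rest of $X$ we have $\Theta\ge-C$. So, for $t$ near $1$ and a suitable $C$, the function
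\[ H=\Theta+3L_t+C \]
is positive on $\Pi^{-1}(D_t)$. Choose $z$ over $e_t$, on sheet $0$, with $\tau=L_t-\sqrt{L_t}$. Then $H(z)\asymp\sqrt{L_t}$.

Consider a curve which starts at $z$ and has Kobayashi length less than $r$. Its image under $\Pi$ stays within distance $r$ of $e_t$. Hence every analytic disc $\phi:\D\to\Omega$ centered on the curve maps the disc of radius $\tanh1$ into $\Pi^{-1}(D_t)$. Harnack's inequality for $H\circ\phi$ shows that, along the curve, $|d\log H|$ is at most $2\coth1$ times the Kobayashi metric.

Consequently $H\asymp\sqrt{L_t}$ on the whole Kobayashi ball of radius $r$ about $z$. For $t$ near $1$, this forces $\Theta$ to be very negative on the ball. The ball therefore lies in the part $\tau>1$ of sheet $0$. There
\[ 3(L-\tau)=H+O(1)\asymp\sqrt{L_t}. \]
So $\frac L2+1<\tau<L-1$ on the ball once $t$ is close enough to $1$, and the ball is contained in $F_2$.
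\end{proof}

\end{document}
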